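\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Db}{\bar D}
\newcommand{\oD}{\overline{\Delta}}
\DeclareMathOperator{\trace}{trace}

\title[CMC polyharmonic surfaces in BCV-spaces]{Constant mean curvature polyharmonic surfaces in Bianchi-Cartan-Vranceanu spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r\geq3$ we classify the proper $r$-harmonic surfaces with constant mean curvature in the Bianchi-Cartan-Vranceanu spaces of non-constant curvature. They are open parts of Hopf cylinders or parabolic helicoids whose parameters satisfy explicit algebraic equations. We also prove that $r$-harmonic surfaces with constant angle, in particular Hopf cylinders, have constant mean curvature. In the last section we show that the helicoids are absent for $r\leq5$ and present for all large $r$. This gives complete homogeneous proper $r$-harmonic graphs in $\widetilde{SL}(2,\R)$.
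\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:M\to N$ be a smooth map between Riemannian manifolds. Let $\tau=\trace\nabla d\varphi$ be its tension field and $\oD=-\trace(\nabla^\varphi)^2$ the rough Laplacian of $\varphi^{-1}TN$. For $r\geq2$, the \emph{$r$-energy} can be written, after integration by parts, as
\[
E_r(\varphi)=\frac12\int_M\langle\oD^{r-2}\tau,\tau\rangle\,dV .
\]
Its critical points are the \emph{$r$-harmonic maps}. By a computation of Maeta \cite{Maeta}, they are the zeros of the $r$-tension field
\begin{equation}\label{taur}
\begin{split}
\tau_r=\oD^{r-1}\tau&-\sum_iR^N\big(\oD^{r-2}\tau,d\varphi(e_i)\big)d\varphi(e_i)\\
&-\sum_i\sum_{j+l=r-3}R^N\big(\nabla^\varphi_{e_i}\oD^j\tau,\oD^l\tau\big)d\varphi(e_i).
\end{split}
\end{equation}
Here $\{e_i\}$ is a local orthonormal frame, $j,l\geq0$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We have used the skew-symmetry of $R^N$ to merge the formulas for even and odd $r$. A submanifold is $r$-harmonic if its isometric immersion is, and it is \emph{proper} if it is not minimal. We write CMC for constant mean curvature, and $\alpha$ for the value of that constant.

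In space forms, the $r$-harmonic CMC hypersurfaces whose second fundamental form has constant norm were characterized in \cite{MOR1}. Outside the CMC class, Fu, Luo and Yang \cite{FLY} recently found proper $r$-harmonic cones in $\R^4$ for every $r\geq3$.

Our ambient spaces are the Bianchi-Cartan-Vranceanu spaces (BCV-spaces) $M^3_{m,\ell}$, given by the metrics
\[
\frac{dx^2+dy^2}{[1+m(x^2+y^2)]^2}+\Big[dz+\frac\ell2\,\frac{y\,dx-x\,dy}{1+m(x^2+y^2)}\Big]^2,\qquad 1+m(x^2+y^2)>0 .
\]
When $4m\neq\ell^2$ they are local models of $\mathbb S^2\times\R$, $\mathbb H^2\times\R$, ${\rm Nil}_3$, $\widetilde{SL}(2,\R)$ and the Berger spheres. They fibre over a surface of curvature $4m$, and the unit Killing field $\xi=\partial_z$ spans the fibres. The \emph{angle function} of a surface with unit normal $\eta$ is $\nu=\langle\xi,\eta\rangle$.

Two families of surfaces will occur. A \emph{Hopf cylinder} is the preimage of a curve in the base. It has $\nu=0$, and its mean curvature is, up to sign, half the geodesic curvature $\kappa_g$ of the curve. A \emph{parabolic helicoid} $P_{\alpha,m,\ell}$, defined for $\alpha^2+m<0$, is a homogeneous entire graph with mean curvature $\alpha$ and $\nu^2=4(\alpha^2+m)/(4m-\ell^2)$; see \cite[Section 2]{DVM}.

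\begin{theorem}[Dom\'inguez-V\'azquez and Manzano \cite{DVM}]\label{DVM}
Let $4m\neq\ell^2$. For a surface in $M^3_{m,\ell}$, it is equivalent to be isoparametric, to have constant principal curvatures, and to be an open part of a homogeneous surface. Up to congruence, these surfaces are the open parts of CMC Hopf cylinders, of horizontal slices (when $\ell=0$) and of parabolic helicoids.
\end{theorem}

For $r=2$, Ou and Wang \cite{OW} showed that all proper biharmonic CMC surfaces in these spaces are Hopf cylinders, and biharmonic surfaces with constant angle are covered by \cite{MOP}. For $r\geq3$ the closest earlier work is the following.

\begin{theorem}[Montaldo, Oniciuc and Ratto \cite{MOR}]\label{MOR}
In $M^3_{m,\ell}$:
\begin{itemize}
\item[(a)] triharmonic Hopf cylinders are CMC;
\item[(b)] if $4m\neq\ell^2$, every proper triharmonic isoparametric surface is an open part of a Hopf cylinder with $\kappa_g^2=2(4m-\ell^2)$;
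\item[(c)] a Hopf cylinder with constant $\kappa_g\neq0$ is $r$-harmonic if and only if
\begin{equation}\label{cyl}
\kappa_g^4+\Big[\frac{3\ell^2r}4-4m(r-1)\Big]\kappa_g^2-\frac{\ell^2}2(4m-\ell^2)=0 .
\end{equation}
\end{itemize}
\end{theorem}

Our aim is to remove from (b) both the isoparametric assumption and the restriction $r=3$, keeping only the CMC hypothesis of Ou and Wang. The answer changes with $r$: for large $r$, Hopf cylinders are not the only solutions. We also extend (a) to all $r$ and to all surfaces with constant angle.

Section \ref{s2} contains the statements, and Section \ref{s3} collects the geometric and algebraic tools. Surfaces with constant angle are treated in Section \ref{s4}, CMC surfaces in Section \ref{s5}, and parabolic helicoids in Section \ref{s6}.

\section{Statement of the results}\label{s2}

Throughout, $r\geq3$ and surfaces are connected and oriented. No completeness is assumed.

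\begin{theorem}\label{ThA}
An $r$-harmonic surface in $M^3_{m,\ell}$ with constant angle function is CMC. In particular, every $r$-harmonic Hopf cylinder is CMC.
\end{theorem}

To state the classification we need two polynomials. Given variables $a,b,c,\lambda$, put
\[
x=\lambda-a-b-c,\qquad \psi=x^2+ax-ab,\qquad \chi=(x-b)\psi+c(x^2+ab),
\]
and consider the rational functions
\begin{equation}\label{FG}
\begin{aligned}
\F&=\frac{x+a+2b}{\chi}+\frac{b(2b-x)\psi}{\chi^2},\\
\G&=\frac{2x^2+2(a+c)x+a(c-2b)}{\chi}+\frac{abc(2b-x)(2x+a)}{\chi^2}.
\end{aligned}
\end{equation}
Let $\F_r$ and $\G_r$ be the coefficients of $\lambda^{1-r}$ in their expansions at $\lambda=\infty$. They are homogeneous polynomials in $a,b,c$ of degrees $r-3$ and $r-2$. Our main result is:

\begin{theorem}\label{ThB}
Let $4m\neq\ell^2$, and let $\Sigma$ be a surface in $M^3_{m,\ell}$ with constant mean curvature $\alpha\neq0$. Then $\Sigma$ is $r$-harmonic if and only if it is congruent to an open part of
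\begin{itemize}
\item[(i)] a Hopf cylinder for which $\kappa_g^2=4\alpha^2$ solves \eqref{cyl}, or
\item[(ii)] a parabolic helicoid $P_{\alpha,m,\ell}$ such that $\ell\neq0$ and $\F_r=\G_r=0$ at
\begin{equation}\label{abc}
(a,b,c)=\big(4\alpha^2,\ \ell^2/4,\ -4(\alpha^2+m)\big).
\end{equation}
\end{itemize}
\end{theorem}

Case (ii) is exceptional, but it is not empty.

\begin{theorem}\label{ThC}\
\begin{itemize}
\item[(i)] For $r\leq5$ no parabolic helicoid is proper $r$-harmonic.
\item[(ii)] For each $r$, at most $(r-2)(r-3)$ pairs $(\ell^2/m,\alpha^2/m)$ give a proper $r$-harmonic parabolic helicoid.
\item[(iii)] Fix an integer $j\geq1$. For every sufficiently large $r$ there is a proper $r$-harmonic parabolic helicoid, in a space with $m<0$ and $\ell\neq0$, such that as $r\to\infty$
\[
\frac{\ell^2}{|m|}=\frac{64+o(1)}r,\qquad \nu^2=\frac{j^2\pi^2+o(1)}{4r}.
\]
\end{itemize}
\end{theorem}

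Thus Theorem \ref{MOR}(b) has no literal analogue for large $r$. Reading off the positive roots of \eqref{cyl}, we obtain the following consequences.

\begin{corollary}
Let $\Sigma$ be a proper $r$-harmonic surface in $M^3_{m,\ell}$, $4m\neq\ell^2$. Then $\Sigma$ is CMC if and only if it has constant angle, and if and only if it is isoparametric. In that case:
\begin{itemize}
\item[(i)] the ambient space is neither ${\rm Nil}_3$ nor $\mathbb H^2\times\R$;
\item[(ii)] if $m>0$ or $r\leq5$, then $\Sigma$ is an open part of a Hopf cylinder;
\item[(iii)] if $r=3$, then $4m>\ell^2$ and this cylinder has $\kappa_g^2=2(4m-\ell^2)$.
\end{itemize}
\end{corollary}

\begin{remark}
We leave two questions open. We do not know whether every $r$-harmonic surface in a BCV-space is CMC when $r\geq3$. We also do not determine the least $r$ for which a proper $r$-harmonic parabolic helicoid exists.
\end{remark}

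\section{Preliminaries}\label{s3}

We set
\[
n=r-1,\qquad t=\ell/2,\qquad \delta=4m-\ell^2 .
\]
The following formulas are in \cite{Daniel}. The ambient connection and curvature satisfy
\begin{equation}\label{amb}
\overline\nabla_X\xi=tX\times\xi,\qquad \overline R(X,Y)Z=Z\times\mathcal Q(X\times Y),\qquad \mathcal QW=t^2W+\delta\langle W,\xi\rangle\xi .
\end{equation}
For a surface with shape operator $A$ and Gauss curvature $K$, write $T=\xi-\nu\eta$ and $JX=\eta\times X$. Then
\begin{equation}\label{str}
\begin{gathered}
\nabla_XT=\nu(AX-tJX),\qquad X\nu=-\langle AX-tJX,T\rangle,\qquad K=\det A+t^2+\delta\nu^2,\\
(\nabla_XA)Y-(\nabla_YA)X=\delta\nu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big).
\end{gathered}
\end{equation}

For general $r$ we cannot write $\tau_r$ out explicitly. Instead we study its dominant terms at complex poles, in the spirit of Painlev\'e analysis, and we make this rigorous by means of valuations. We use the Nullstellensatz over $\C$ in countably many variables \cite{Lang}.

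A \emph{degree function} on a field $L\supset\C$ is a function $\deg=-v$, where $v$ is a real valuation trivial on $\C$. We write $f\sim g$ if $\deg(f-g)<\deg g$. A degree function is \emph{monomial} on algebraically independent elements $x_1,\dots,x_d$ if the degree of every polynomial in them is the largest degree of its monomials. For a $\C$-derivation $\partial$, the notation $\deg\partial\leq\gamma$ means that $\deg\partial f\leq\deg f+\gamma$ for all $f\in L$.

The next two lemmas are standard valuation theory; the second is Rees's construction (compare \cite[Chapter 10]{HS}). We include the proofs.

\begin{lemma}\label{der}
Suppose that $L$ is algebraic over $\C(x_1,\dots,x_d)$ and that $\deg$ is monomial on the $x_i$. If $\deg\partial x_i\leq\deg x_i+\gamma$ for all $i$, then $\deg\partial\leq\gamma$.
\end{lemma}

\begin{proof}
Choose a group order on the monomials $x^I$, $I\in\Q^d$, which refines the degree. The corresponding field of Hahn series is algebraically closed. Extensions of a valuation to the algebraic closure are conjugate, so $L$ embeds in this field in such a way that $\deg$ is the degree of the leading monomial. The derivations $x_i\partial/\partial x_i$ act term by term, and hence do not raise degrees. Finally, $\partial=\sum_i(\partial x_i/x_i)\,x_i\partial/\partial x_i$ on $L$.
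\end{proof}

\begin{lemma}\label{rees}
Let $L$ be finite over $\C(x_1,\dots,x_N)$, let $f\neq0$ be integral over $\C[x_1,\dots,x_N]$, and let $w_i\in\Q$. Suppose that some degree function satisfies $\deg x_i\leq w_i$ for all $i$ and $\deg f\geq0$. Then there is one with the same properties which is monomial, with $\deg x_i=w_i$, on a transcendence basis chosen among the $x_i$.
\end{lemma}

\begin{proof}
After rescaling, the $w_i$ are integers. Let $s$ be a new variable, and let $B$ be the integral closure of $\C[s,s^{w_1}x_1,\dots,s^{w_N}x_N]$ in $L(s)$. It is a normal affine domain, and $f\in B[1/s]$. Extend the given degree function to $L(s)$ with $\deg s=-1$. It is non-positive on $B$, so $s$ is not a unit.

Each prime divisor $\mathfrak p$ of $s$ defines a degree function $\deg_{\mathfrak p}=-v_{\mathfrak p}/v_{\mathfrak p}(s)$ with $\deg_{\mathfrak p}x_i\leq w_i$. If $\deg_{\mathfrak p}f<0$ for all $\mathfrak p$, normality gives $f^j/s\in B$ for large $j$. This contradicts $\deg f\geq0$, so we can choose $\mathfrak p$ with $\deg_{\mathfrak p}f\geq0$. The residue field of $\mathfrak p$ has the same transcendence degree as $L$ and is algebraic over the residues of the $s^{w_i}x_i$. A transcendence basis among these residues gives the required $x_i$.
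\end{proof}

\section{Proof of Theorem \ref{ThA}}\label{s4}

Let $\nu$ be constant. If $\nu^2=1$, then \eqref{str} gives $A=tJ$, hence $A=0$. So assume $\nu^2<1$, and put
\[
e_1=T/|T|,\qquad e_2=Je_1,\qquad \nu_0=\nu/|T|,\qquad \mu=\trace A .
\]
As in \cite{FMV}, equations \eqref{str} give
\begin{equation}\label{ca}
\begin{gathered}
Ae_1=-te_2,\quad Ae_2=-te_1+\mu e_2,\quad \nabla_{e_1}e_1=-2t\nu_0e_2,\quad \nabla_{e_2}e_1=\nu_0\mu e_2,\\
e_1\mu=-\nu_0\big(\mu^2+4t^2+\delta|T|^2\big).
\end{gathered}
\end{equation}

Give $\mu_k=e_2^k\mu$ the weight $k+1$. Since $[e_1,e_2]=2t\nu_0e_1-\nu_0\mu e_2$, both $e_1$ and $e_2$ act on polynomials in the $\mu_k$ and raise the weight by at most one. The components of $\tau_r$ are such polynomials, of weight at most $2n+1$. Their part of weight $2n+1$ is $\oD^n(\mu\eta)$, computed from \eqref{ca} with $t=\delta=0$. Let $I\subset\C[\mu_0,\mu_1,\dots]$ be the homogeneous ideal generated by the components of this leading part and of all its covariant derivatives, computed by the same rules.

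\begin{lemma}\label{lemca}
The only zero of $I$ is the origin.
\end{lemma}

\begin{proof}
Given a zero $(\mu_k)$, put $g(v)=\sum\mu_kv^k/k!$. The rules with $t=\delta=0$ are realized on $\C[[s,v]]$ by
\[
e_1=\partial_s,\qquad e_2=\frac{\partial_v}{1+\nu_0sg},\qquad \mu=\frac g{1+\nu_0sg}.
\]
All derivatives of $\oD^n(\mu\eta)$ vanish at the origin, so this series is zero. We must show that $g=0$.

If $\nu=0$, the equation is $\overline\nabla_{e_2}^{\,2n+1}e_2=0$. It says that both $\exp(i\int g)$ and $\exp(-i\int g)$ are polynomials. They are therefore constant, and $g=0$.

Suppose that $\nu\neq0$ and $g\neq0$. The vector $|T|e_1+\nu\eta$ is parallel, so $(e_1^2+e_2^2+\nu_0\mu e_1)^n\mu=0$. Put $\sigma=s+(\nu_0g)^{-1}$ and $\partial=(\nu_0g)^{-1}\partial_v$. The equation becomes
\[
\big(\partial_s^2+\sigma^{-1}\partial_s+(\sigma^{-1}\partial)^2\big)^n\sigma^{-1}=0 .
\]
The left-hand side is a Laurent polynomial in $\sigma$ over $\C((v))$. If $\partial\sigma\neq0$, its lowest term is a positive multiple of $(\partial\sigma)^{2n}\sigma^{-4n-1}$. If $\partial\sigma=0$, it is a positive multiple of $\sigma^{-2n-1}$. Both cases are impossible.
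\end{proof}

The normal component of $\overline\nabla_{e_2}^{\,k}\oD^n(\mu\eta)$ is $\pm\mu_{2n+k}$ plus a polynomial in the preceding variables. Hence $\C[\mu_0,\mu_1,\dots]/I$ is finitely generated, and by Lemma \ref{lemca} it is finite-dimensional.

Now consider the algebra of functions generated by the $\mu_k$ on an $r$-harmonic surface, filtered by weight. Its associated graded algebra is a quotient of $\C[\mu_0,\mu_1,\dots]/I$, so it is finite-dimensional too. Thus $\mu$ satisfies a non-trivial polynomial equation with constant coefficients, and it is constant. \qed

\section{Proof of Theorem \ref{ThB}}\label{s5}

The main step is the following.

\begin{proposition}\label{main}
Let $\delta\neq0$. An $r$-harmonic surface with constant mean curvature $\alpha\neq0$ has constant angle function.
\end{proposition}

Until the end of its proof, $\Sigma$ is such a surface and we assume that $\nu$ is \emph{not} constant. We write $\tau_r=2\alpha\Psi$ and $h=\alpha+it$.

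\subsection{Null frames and weights}
We work on the bundle of positive orthonormal frames of $\Sigma$, with $e=(e_1-ie_2)/\sqrt2$. Let $D,\Db$ be the horizontal lifts of $e,\bar e$. A function has \emph{spin} $s$ if multiplying $e$ by a unit complex number multiplies the function by the $s$-th power of that number. Put
\[
u=\langle\xi,e\rangle,\qquad p=\langle Ae,e\rangle,\qquad p_k=D^kp,
\]
which have spins $1$, $2$ and $k+2$. The structure equations (compare \cite{FM}) consist of
\begin{gather}
De=p\eta,\qquad D\bar e=\alpha\eta,\qquad D\eta=-\alpha e-p\bar e,\label{fr}\\
Du=\nu p,\qquad D\bar u=\bar h\nu,\qquad D\nu=-\bar hu-p\bar u,\qquad D\bar p=\delta\nu\bar u,\label{fn}
\end{gather}
their conjugates, and the relations $\nu^2+2u\bar u=1$ and $K=|h|^2+\delta\nu^2-p\bar p$. On functions of spin $s$ we have $\Db D-D\Db=sK$. Therefore
\begin{equation}\label{rec}
\Db p_{k+1}=D\Db p_k+(k+2)Kp_k ,
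\end{equation}
and $\Db p_k$ is a polynomial in $u,\bar u,\nu,\bar p,p_0,\dots,p_{k-1}$. Moreover, $\oD=-(D\Db+\Db D)$.

CMC surfaces are real analytic, so $u,\bar u,\nu,p_k,\bar p_k$ generate an integral domain. Let $L$ be its field of fractions and $L_0$ the subfield of spin zero. Then $L=L_0(u)$, with $u$ transcendental over $L_0$. Also $p\neq0$, since otherwise $\Db p=\delta\nu u$ would force $\nu$ to be constant.

The formulas above also define $D$ and $\Db$ on polynomials in the \emph{symbols} $u,\bar u,\nu,p_k,\bar p_k$, and on vectors with polynomial components in the frame $(e,\bar e,\eta)$. Let $\theta,\beta,\gamma\geq0$ with $2\theta\leq\beta+\gamma$. The \emph{weights $(\theta,\beta,\gamma)$} are
\[
\theta\ \text{ for }u,\bar u,\nu,\qquad (k+1)\beta\ \text{ for }p_k,\qquad (k+1)\gamma\ \text{ for }\bar p_k .
\]
By \eqref{fr}--\eqref{rec}, $D$ raises the weight by at most $\beta$, and $\Db$ by at most $\gamma$. The vector $\Psi$ has weight at most $n(\beta+\gamma)$, and its curvature terms have weight at most $2\theta+(n-1)(\beta+\gamma)$.

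Suppose that $2\theta<\beta+\gamma$ and $\gamma>0$. Then the leading part of $\Psi$ is $(-2)^n(\Db D)^n\eta$, computed with the \emph{model rules}
\begin{equation}\label{model}
\begin{gathered}
De=p\eta,\quad D\bar e=\epsilon\eta,\quad D\eta=-\epsilon e-p\bar e,\qquad
\Db e=0,\quad \Db\bar e=\bar p\eta,\quad \Db\eta=-\bar pe,\\
\Db p=D\bar p=0,\qquad K=-p\bar p .
\end{gathered}
\end{equation}
Here $\epsilon=\alpha$ if $\beta=0$, and $\epsilon=0$ if $\beta>0$. Let $I_\epsilon\subset\C[p_k,\bar p_k:k\geq0]$ be the ideal generated by the components of $(\Db D)^n\eta$ and of all its iterated derivatives, computed with these rules. Each generator is, up to a constant factor, the leading part of a polynomial which vanishes in $L$.

\subsection{The model}

\begin{lemma}\label{lemmodel}\
\begin{itemize}
\item[(a)] At any zero of $I_\epsilon$, either all the $p_k$ or all the $\bar p_k$ vanish.
\item[(b)] Let $\epsilon\neq0$ and invert $p$. Modulo $I_\epsilon$, each $\bar p_k$ with $k\geq n-1$ is a polynomial in $\bar p_0,\dots,\bar p_{k-1}$ with coefficients in $\C[p^{-1},p_0,p_1,\dots]$.
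\end{itemize}
\end{lemma}

\begin{proof}
We solve \eqref{model} using the classical general solution of Liouville's equation. Given arbitrary complex numbers $p_k,\bar p_k$, define the formal series
\[
F(z)=\sum\frac{p_kz^{k+1}}{(k+1)!},\qquad G(w)=\sum\frac{\bar p_kw^{k+1}}{(k+1)!},\qquad \rho=1+\frac{FG}2 .
\]
Let $e_0,\bar e_0,\eta_0\in\C[[z]]^3$ solve
\begin{equation}\label{ode}
e_0'=F'\eta_0,\qquad \bar e_0'=\epsilon\eta_0,\qquad \eta_0'=-\epsilon e_0-F'\bar e_0 ,
\end{equation}
with the same mutual scalar products as $e,\bar e,\eta$. On quantities of spin $s$ put $D=\rho^{s-1}\partial_z\rho^{-s}$ and $\Db=\rho^{-s-1}\partial_w\rho^s$. Direct differentiation shows that
\[
p=\frac{F'}{\rho^2},\quad \bar p=\frac{G'}{\rho^2},\quad e=\frac{e_0}\rho,\quad \eta=\eta_0-\frac G\rho e_0,\quad \bar e=\rho\bar e_0+G\eta_0-\frac{G^2}{2\rho}e_0
\]
satisfy \eqref{model} and the commutation rule. At the origin, $D^kp$ and $\Db^k\bar p$ take the prescribed values.

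(a) At a zero of $I_\epsilon$, the series $(\Db D)^n\eta=(\rho^{-2}\partial_w\partial_z)^n\eta$ vanishes. Suppose that $F,G\neq0$, and work in the ring $\mathcal R=\C((z))\otimes_\C\C((w))$, which embeds in the fraction field of $\C[[z,w]]$. We have $\rho_z\rho_w=FF'GG'/4$, so by induction
\[
(\Db D)^n\eta=\rho^{-4n-1}\big(C_n(FF'GG')^nGe_0+\rho W\big),\qquad C_n\in\C\setminus\{0\},\quad W\in\mathcal R^3 .
\]
The non-zero components of the first summand are units of $\mathcal R$. Hence $\rho$ is a unit. But $F$ and $-2/G$ are transcendental over $\C$, so $\C((z))$ and $\C((w))$ can be embedded in a common field in which they coincide. The resulting homomorphism sends $\rho$ to zero, a contradiction.

(b) The vector $D^j\Db^{k-n+1}(\Db D)^n\eta$ is homogeneous of weight $k+1$ for the weights $(0,0,1)$. So it is $\bar p_k$ times a vector depending only on the $p_i$, plus terms involving only $\bar p_0,\dots,\bar p_{k-1}$ and the $p_i$. To first order in $G$ we have $(\Db D)^n\eta=-G^{(n)}e_0^{(n)}$. Hence the coefficient of $\bar p_k$ is $-e_0^{(n+j)}(0)$. By the Nullstellensatz it is enough to show that these coefficients, $j\geq0$, cannot all vanish when $p_0\neq0$.

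If they do, $e_0$ is a polynomial. Put $P=F'$. Then $P^2=\langle e_0',e_0'\rangle$ is a non-zero polynomial, say of degree $d$. By \eqref{ode}, every linear combination $y$ of the components of $e_0$ solves
\[
P\big(P^{-1}(P^{-1}y')'\big)'+\epsilon\Big(2y'-\frac{P'}Py\Big)=0 ,
\]
an equation with rational coefficients. Its leading term at infinity shows that every such $y\neq0$ has degree $d/4$. The components of $e_0$ therefore span a one-dimensional space. So $e_0$ has a constant null direction and $P^2=0$, a contradiction.
\end{proof}

\begin{lemma}\label{fin}
For every sufficiently large $N$ the following hold.
\begin{itemize}
\item[(a)] $L$ is finite over the fraction field of $\mathcal B=\C[u,\bar u,\nu,p^{-1},p_0,\dots,p_N]$, and
\begin{equation}\label{int}
\bar p^{\,d}+c_1\bar p^{\,d-1}+\dots+c_d=0
\end{equation}
for some $d$ and some polynomials $c_j\in\mathcal B$ of degree at most $2j$ in $u,\bar u,\nu$.
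\item[(b)] Let $\beta,\gamma>0$ and $0\leq2\theta<\beta+\gamma$. No degree function on $L$ satisfies $\deg p=\beta$, $\deg\bar p=\gamma$ and
\[
\deg u,\deg\bar u,\deg\nu\leq\theta,\quad \deg p_k\leq(k+1)\beta,\quad \deg\bar p_k\leq(k+1)\gamma\quad(k\leq N).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Invert $p$. By Lemma \ref{lemmodel}, modulo $I_\alpha$ all the $\bar p_k$ are nilpotent and are polynomials in finitely many of them. So there is $w_0\geq1$ such that $I_\alpha$ contains every monomial in the $\bar p_k$ whose $(0,0,1)$-weight $w$ exceeds $w_0$. In $L$, such a monomial equals a polynomial of $(0,0,1)$-weight less than $w$ and of $(\frac12,0,1)$-weight at most $w$.

Let $y_1,\dots,y_d$ be the monomials in the $\bar p_k$ of weight at most $w_0$, including $1$, and let $w_i$ be their weights. By iteration, every monomial of weight $w$ equals a sum $\sum b_iy_i$, where $b_i\in\C[u,\bar u,\nu,p^{-1},p_0,p_1,\dots]$ has degree at most $2(w-w_i)$ in $u,\bar u,\nu$. Apply this to the monomials $\bar py_i$. The characteristic polynomial of the resulting matrix gives \eqref{int}.

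For large $N$, the module $\sum\mathcal By_i$ contains all $y_iy_j$ and $\Db y_i$. As $\Db\mathcal B\subset\mathcal B[\bar p]$, it is a $\Db$-stable ring, so it contains every $\bar p_k$. By conjugation, every $p_k$ is a rational function of $u,\bar u,\nu$, the $\bar p_j$ and the $\bar y_i$. If $N\geq w_0$, the $\bar y_i$ lie in $\mathcal B$. Hence the fraction field of this ring is $L$.

(b) By Lemma \ref{lemmodel}(a), some power $(p\bar p)^j$ lies in $I_0$. The generators of $I_0$ are homogeneous for all the weights under consideration. So in $L$ the element $(p\bar p)^j$ equals a fixed polynomial whose weight is less than $j(\beta+\gamma)$ for all these weights. Take $N$ large enough to cover its variables.
\end{proof}

\subsection{The poles of $p$}
Fix $N$ as in Lemma \ref{fin}.

\begin{lemma}\label{pole}
No degree function on $L$ satisfies
\[
\deg u,\deg\bar u,\deg\nu\leq0,\qquad \deg p>0,\qquad \deg\bar p\geq0 .
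\]
\end{lemma}

\begin{proof}
Suppose that one does, and normalize it by $\deg p=1$. Choose an integer $\Theta\geq0$ with $\deg p_k\leq1+k(\Theta+1)$ for $k\leq N$. For rational $\theta\in[0,\Theta]$ put $\beta_0=2\theta+1$ and $\beta=\theta+\Theta+1\geq\beta_0$. Call a degree function \emph{$\theta$-admissible} if
\[
\deg u,\deg\bar u,\deg\nu\leq\theta,\quad \deg p=\beta_0,\quad \deg p_k\leq\beta_0+k\beta\ \ (k\leq N),\quad \deg\bar p\geq0 .
\]
The given one is $0$-admissible. We shall increase $\theta$ in steps of fixed size.

Assume that a $\theta$-admissible function exists. Apply Lemma \ref{rees} to $f=\bar p$ and the generators of $\mathcal B$, giving $p^{-1}$ the weight $-\beta_0$. We obtain a $\theta$-admissible function which is monomial on a transcendence basis of generators, with equality in the corresponding bounds. Put $\gamma=\deg\bar p\geq0$.

Give $u,\bar u,\nu$ weight $\theta$, give $p_k$ weight $\beta_0+k\beta$, and give $\bar p$ weight $\gamma$. On polynomials in these symbols $D$ raises the weight by at most $\beta$. Also, $K$ has weight at most $\beta_0+\gamma$. By \eqref{fn} and induction in \eqref{rec}, $\Db$ raises the weight of each generator of $\mathcal B$ by at most $\gamma$. Lemma \ref{der} gives $\deg\Db\leq\gamma$. Hence
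\begin{equation}\label{ctrl}
\deg\bar p_k\leq(k+1)\gamma\qquad\text{for all }k .
\end{equation}

Now use the conjugate of \eqref{int}, which is a monic equation for $p$. By \eqref{ctrl}, its coefficients satisfy $\deg\bar c_j\leq j(2\theta+C\gamma)$, where $C$ is a positive integer depending only on the polynomials $c_j$. Therefore $2\theta+1=\deg p\leq2\theta+C\gamma$, that is,
\[
\gamma\geq1/C .
\]

Restrict $\deg$ to $L_0$ and extend it again to $L_0(u)$ by the Gauss rule, with the degree of $u$ increased by $1/(2C)$. This adds $s/(2C)$ to the degree of each element of spin $s$. In particular $\deg\bar p$ becomes $\gamma-1/C\geq0$. If $\theta+1/(2C)\leq\Theta$, the new function is $(\theta+1/(2C))$-admissible.

After $2C\Theta$ steps we reach $\theta=\Theta$, where $\beta=\beta_0=2\Theta+1$. The argument above then gives a $\Theta$-admissible function with $\gamma>0$ which satisfies \eqref{ctrl}. This contradicts Lemma \ref{fin}(b).
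\end{proof}

\begin{lemma}\label{bal}
There is a degree function on $L$ with $\deg u=\deg\bar u=\deg\nu=1$ such that $\beta=\deg p$ and $\gamma=\deg\bar p$ satisfy
\[
\beta,\gamma>0,\qquad \beta+\gamma=2,\qquad \deg D\leq\beta,\qquad \deg\Db\leq\gamma,
\]
and $p\bar p\sim c\nu^2$ for some $c\in\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $\nu$ is not constant, $u$ and $\nu$ are algebraically independent. The field $L_1=\C(u,\nu)$ contains $\bar u$ and is stable under conjugation. We give it the monomial degree function with $\deg u=\deg\nu=1$, so that $2u\bar u\sim-\nu^2$.

\smallskip
\textbf{Case 1: $p$ is algebraic over $L_1$.} Then so is $\bar p$. The relative algebraic closure of $L_1$ is stable under $D$ and $\Db$, so it equals $L$. Extend $\deg$ to $L$. Lemma \ref{der} gives $\deg D\leq\max(\beta,0)$ and $\deg\Db\leq\max(\gamma,0)$.

The field $L_0$ is algebraic over $\C(\nu)$. So if $f\neq0$ has spin $2$ and degree $d$, its leading term is a constant multiple of $u^2\nu^{d-2}$. Consequently
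\begin{equation}\label{log}
\frac{\Db f}f=(d+2)\frac{h\nu}{2u}-(d-2)\frac{\bar pu}\nu+\big(\text{terms of degree}<\max(\gamma,0)\big).
\end{equation}
The conjugate formula holds for spin $-2$.

Suppose that $\gamma\leq0$. From $\Db p=\delta\nu u$ we get $\beta\geq2$. The conjugate of \eqref{log}, applied to $\bar p$, then gives $\delta\nu^2\sim(2-\gamma)p\bar p$, so $\beta+\gamma=2$. If $\gamma<0$ and $f=p$, the left side of \eqref{log} has negative degree and the right side has degree zero, which is impossible.

If $\gamma=0$, then \eqref{log} with $f=p$ gives $2hp\sim\delta u^2$, and so $\bar p\sim h\nu^2/u^2$. Consider the Abresch-Rosenberg differential $q=2hp-\delta u^2$ of \cite{AR}. It satisfies $\Db q=0$ and has degree $d<2$. It is not zero, because $\bar q=0$ would give $\gamma=2$. But \eqref{log} with $f=q$ gives $(d+2)/2=d-2$, that is, $d=6$. This is a contradiction.

Thus $\gamma>0$, and symmetrically $\beta>0$. Now $\Db p=\delta\nu u$ gives $\beta+\gamma\geq2$, and Lemma \ref{fin}(b) with $\theta=1$ excludes strict inequality. Finally, $p\bar p/\nu^2\in L_0$ has degree zero and the residue field of $L_0$ is $\C$. Hence $p\bar p\sim c\nu^2$.

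\smallskip
\textbf{Case 2: $p$ is transcendental over $L_1$.} Then so is $\bar p$. However, $\bar p$ is algebraic over $L_1(p)$, since otherwise a monomial degree function would contradict Lemma \ref{pole}. The relative algebraic closures of $L_1(p)$ and $L_1(\bar p)$ coincide. The first is $\Db$-stable and the second is $D$-stable, so both equal $L$.

Regard $L$ as a function field in one variable over $L_1$. By Lemma \ref{pole} every pole of $p$ is a zero of $\bar p$. By conjugation, every pole of $\bar p$ is a zero of $p$. So the non-leading coefficients of the monic minimal polynomial of $\bar p$ over $L_1(p)$ belong to $p^{-1}L_1[p^{-1}]$.

Choose an irrational $\beta\in(0,2)$ and take the monomial degree function on $u,\nu,p$ with degrees $1,1,\beta$. Extend it to $L$ so that $\gamma=\deg\bar p$ is as large as possible. The Newton polygon of the minimal polynomial shows that $\gamma\in\Q-\sigma\beta$ for some rational $\sigma>0$. The field $L_0$ is algebraic over $\C(\nu,p/u^2)$, and the degrees $1$ and $\beta-2$ are rationally independent. So $L_0$ has residue field $\C$, and for some $c\neq0$ and $i\in\Q$
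\begin{equation}\label{mon}
\bar p\sim c\,u^{2\sigma-2}\nu^{i}p^{-\sigma}.
\end{equation}
Fractional powers are understood after raising both sides to a suitable power.

Since $\gamma$ is irrational, $\deg$ is also monomial on $u,\nu,\bar p$. Applying Lemma \ref{der} to both bases gives
\[
\deg\Db\leq\max(\gamma,2-\beta),\qquad \deg D\leq\max(\beta,2-\gamma).
\]
So Lemma \ref{fin}(b) excludes $\beta+\gamma>2$.

Suppose that $\beta+\gamma<2$. The logarithmic $D$-derivatives of $u,\bar u,\nu$ have smaller degree than that of $\bar p$, and their logarithmic $\Db$-derivatives have smaller degree than that of $p$. Differentiating \eqref{mon}, we obtain
\[
Dp\sim-\frac{\delta\nu\bar up}{\sigma\bar p},\qquad\text{and then}\qquad \frac{\Db Dp}{Dp}\sim(1+\sigma)\frac{\delta\nu u}p .
\]
Hence $\deg\Db Dp=4-\gamma>2+\beta$. But by \eqref{rec},
\begin{equation}\label{comm}
\Db Dp=\delta D(\nu u)+2Kp ,
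\end{equation}
which has degree at most $2+\beta$. This contradiction shows that $\beta+\gamma=2$. As in Case 1, $p\bar p\sim c\nu^2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{main}]
Take the degree function of Lemma \ref{bal}. We first show that $c=\delta$. The logarithmic $D$-derivative of $p\bar p\sim c\nu^2$ gives
\[
Dp=-\Big(2+\frac\delta c\Big)\frac{p^2\bar u}\nu+(\text{terms of degree}<2\beta).
\]
Up to terms of degree less than $2+\beta$, we have
\[
\Db\frac{p^2\bar u}\nu=\Big(\frac c2-\delta\Big)p\nu^2,\qquad D(\nu u)=\frac32p\nu^2,\qquad Kp=(\delta-c)p\nu^2 .
\]
So \eqref{comm} reads $(2+\delta/c)(\delta-c/2)=\frac72\delta-2c$, which is $(c-\delta)^2=0$.

It follows that $D\nu\,\Db\nu\sim-\delta\nu^4/2$ and $\Db D\nu=-\nu(|h|^2+p\bar p+\delta u\bar u)\sim-\delta\nu^3/2$. Hence
\begin{equation}\label{pow}
-2\Db D\nu^j\sim\delta j^2\nu^{j+2}\qquad(j\geq1).
\end{equation}

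Now consider $\langle\Psi,\xi\rangle$. The components of $\oD^j\eta$ have degree at most $2j$. By \eqref{amb}, those of $D\xi$ and $\Db\xi$ have degree at most $1$. Since $\beta,\gamma>0$, the elements $\langle\oD^n\eta,\xi\rangle$ and $(-2\Db D)^n\nu$ differ by terms of degree less than $2n+1$. Moreover, $\overline R(X,Y)\xi=t^2\xi\times(X\times Y)$ is linear in $\xi$. So the curvature terms contribute degree at most $2n-1$ to $\langle\Psi,\xi\rangle$. By \eqref{pow},
\[
\langle\Psi,\xi\rangle\sim\delta^n\,1^2\cdot3^2\cdots(2n-1)^2\,\nu^{2n+1}\neq0 .
\]
This contradicts $\Psi=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ThB}]
If $\Sigma$ is $r$-harmonic, Proposition \ref{main} and \eqref{ca} show that its principal curvatures are constant. Horizontal slices are minimal, so by Theorem \ref{DVM} the surface is an open part of a Hopf cylinder or of a parabolic helicoid. The cylinders are settled by Theorem \ref{MOR}(c). The helicoids are settled by Proposition \ref{hel} below.
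\end{proof}

\section{Proper $r$-harmonic parabolic helicoids}\label{s6}

\begin{proposition}\label{hel}
Let $\alpha\neq0$. The helicoid $P_{\alpha,m,\ell}$ is $r$-harmonic if and only if $\ell\neq0$ and $\F_r=\G_r=0$ at the point \eqref{abc}.
\end{proposition}

\begin{proof}
We use \eqref{ca} with $\mu=2\alpha$ and $\nu_0\neq0$. Its last equation gives $\delta|T|^2=-4|h|^2$, where $h=\alpha+it$. Put $k=2|h|\nu_0$. Then $k^2=-4(\alpha^2+m)$, so $(a,b,c)=(\mu^2,t^2,k^2)$.

Consider the frame $(f_1,f_2,\eta)$, where $f_1=(\alpha e_1+te_2)/|h|$ and $f_2=Jf_1$. For a vector $V$ with constant components we have $\overline\nabla_{f_i}V=\omega_i\times V$, and
\[
\omega_1=(t,0,0),\qquad \omega_2=(\mu,-t,k),\qquad \nabla_{f_1}f_1+\nabla_{f_2}f_2=-kf_1 .
\]
Furthermore, $\mathcal Q=t^2-\zeta\zeta^{\mathsf T}$ with $\zeta=(\mu,-2t,k)$. On constant vectors $\oD$ therefore acts as the matrix
\[
\Lambda=\begin{pmatrix}t^2+k^2&\mu t&-\mu k\\ \mu t&t^2+\mu^2+k^2&2tk\\ -\mu k&0&2t^2+\mu^2\end{pmatrix}.
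\]
Define
\[
V_j=\Lambda^j\eta,\qquad V=V_{n-1}=(v_1,v_2,v_3),\qquad S=\sum_{j+l=n-2}V_jV_l^{\mathsf T},\qquad \hat S=S-(\trace S)\,{\rm Id}.
\]
The matrix $S$ is symmetric. By \eqref{taur} and \eqref{amb}, $\tau_r=\mu\Psi$ with
\begin{equation}\label{Psi}
\Psi=\Lambda V-\sum_{i=1}^2f_i\times\mathcal Q\big(V\times f_i+\mu\hat S\omega_i\big).
\end{equation}
A telescoping sum gives $\Lambda S-S\Lambda^{\mathsf T}=V\eta^{\mathsf T}-\eta V^{\mathsf T}$, that is,
\begin{equation}\label{lyap}
\begin{aligned}
v_1&=(k^2-t^2-\mu^2)S_{13}+\mu tS_{23}+\mu k(S_{11}-S_{33}),\\
v_2&=\mu tS_{13}+(k^2-t^2)S_{23}+2tkS_{33}+\mu kS_{12},\\
0&=-\mu^2S_{12}+\mu t(S_{22}-S_{11})-\mu kS_{23}-2tkS_{13}.
\end{aligned}
\end{equation}
Put
\begin{align*}
\Phi_1&=\mu(S_{22}+S_{33})-kS_{13},\\
\Phi_2&=\mu tv_1+(\mu^2+2k^2)v_2+4tkv_3+\mu t^2(tS_{13}+2kS_{12}).
\end{align*}
Expanding \eqref{Psi}, and using the first line of \eqref{lyap} for the last equality, we find
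\begin{equation}\label{comp}
\begin{gathered}
\Psi_1=2k^2v_1+\mu tv_2-2\mu kv_3+\mu k\langle\zeta,\hat S\omega_2\rangle-\mu t^2(\hat S\omega_2)_3,\\
\Psi_2=\Phi_2+\mu tk\,\Phi_1,\qquad \langle\Psi,\zeta\rangle=-t\Phi_2 .
\end{gathered}
\end{equation}

If $t=0$, then $\Lambda$ is $a+c$ times the orthogonal projection onto $\zeta^\perp$. In this case
\[
\Psi_1=-\mu k(a+c)^{n-2}\big(2(a+c)+(n-1)a\big)\neq0 ,
\]
and the helicoid is not $r$-harmonic.

Let $t\neq0$. The variable $v_3$ cancels in $2t\Psi_1+\mu\Psi_2$. After substituting $v_1,v_2$ from \eqref{lyap}, this expression becomes $-k(\mu^2+2k^2-2t^2)$ times the right-hand side of the third line of \eqref{lyap}. So it vanishes identically, and $\Psi=0$ is equivalent to $\Phi_1=\Phi_2=0$.

It remains to compute $\Phi_1$ and $\Phi_2$. With the notation of Section \ref{s2}, we have $\det(\lambda-\Lambda)=\chi$ and
\[
\sum_{j\geq0}V_j\lambda^{-j-1}=\frac W\chi,\qquad W=\big(\mu k(2b-x),\ tk(2x+a),\ \psi\big).
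\]
Thus $V$ and $S$ are the coefficients of $\lambda^{-n}$ in $W/\chi$ and $WW^{\mathsf T}/\chi^2$. The identity
\[
\psi^2+bc(2x+a)^2+c(x-2b)\psi=(x+a+2b)\chi+b(2b-x)\psi
\]
shows that $\Phi_1=\mu\F_r$. Likewise, $\Phi_2/(tk)$ is the coefficient of $\lambda^{-n}$ in
\[
\frac{4x^2+(5a+4c)x+a(a+2c-2b)}\chi+\frac{ab(2b-x)\big(\psi+2c(2x+a)\big)}{\chi^2}=a\F+2\G .
\]
This proves the proposition.
\end{proof}

\begin{remark}
For $r=3$, formulas \eqref{comp} do not agree with the expression displayed in \cite[Section 5]{MOR}. For instance, when $\ell=0$ the field $\xi$ is parallel and $\langle\tau_3,\xi\rangle$ must vanish, whereas that expression has a non-zero vertical component. The conclusion drawn there is nevertheless correct, as we now show. From \cite{MOR} we use only Theorem \ref{MOR}(c).
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{ThC}]
By \eqref{abc}, the helicoids with $\alpha\ell\neq0$ correspond to all triples of positive numbers $(a,b,c)$.

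(i) Expanding \eqref{FG} gives
\[
\F_3=1,\qquad \F_4=2a+4b+c,\qquad \F_5=3(a+2b)^2+4ac+7bc+c^2 .
\]
All three are positive.

(ii) By (i) we may assume $n\geq5$. We claim that $\F_r$ and $\G_r$ have no common zero on the line $a=0$ of $\C P^2$. They are then coprime, and the bound follows from B\'ezout's theorem. On this line
\[
\F=\frac{x^2+cx+2bc}{x^2(x+c-b)^2},\qquad \G=\frac{2(x+c)}{x(x+c-b)} .
\]
If $b=0$, then $\G_r=2c^{n-1}\neq0$. If $b=c$, then $\G_r=(n+1)(2b)^{n-1}\neq0$. Otherwise put $s=(b+c)/(2b)$ and compute the residues of $\lambda^{n-1}\G$ and $\lambda^{n-1}\F$. The equation $\G_r=0$ becomes $(2s-1)s^{n-1}=1$. Given this,
\[
(c-b)^2\F_r=b(2b)^{n-1}\big[(n-1)(s+s^{-1})+6-2s\big].
\]
So a common zero also satisfies $(n-3)s^2+6s+n-1=0$. For $n\geq5$ both roots have negative real part and modulus at least one. Hence $|(2s-1)s^{n-1}|>1$, a contradiction.

(iii) Put $a=1$, $b=B/n$, $c=C/n$ and $\omega=\sqrt{BC}$. Let $(B,C)$ vary in a small complex neighbourhood of $(4,j^2\pi^2/4)$. With $x=(B+y)/n$ we have, locally uniformly in $y$ as $n\to\infty$,
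\begin{gather*}
n^2\chi\to y^2+\omega^2,\qquad \lambda^{n-1}\to e^{2B+C+y},\\
\frac{\F}{n^2}\to\frac1{y^2+\omega^2},\qquad \frac{\G}n\to\frac{2y+C}{y^2+\omega^2}+\frac{\omega^2(B-y)}{(y^2+\omega^2)^2},
\end{gather*}
the last two limits away from $y=\pm i\omega$.

The numbers $\F_r$ and $\G_r$ are the sums of the residues of $\lambda^{n-1}\F\,d\lambda$ and $\lambda^{n-1}\G\,d\lambda$ at the three roots of $\chi$. Two of these roots tend to $y=\pm i\omega$. The third is at $\lambda=O(1/n)$, and integration over $|\lambda|=1/2$ shows that it contributes $O(2^{-n})$. For the first two we integrate over a large fixed circle in the $y$-plane, with $d\lambda=dy/n$. This gives, uniformly in $(B,C)$,
\begin{align*}
e^{-2B-C}\,\frac{\F_r}n&\longrightarrow\frac{\sin\omega}\omega,\\
e^{-2B-C}\,\G_r&\longrightarrow\Big(2-\frac B2\Big)\cos\omega+\Big(C+\frac{B-\omega^2}2\Big)\frac{\sin\omega}\omega .
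\end{align*}
These functions are holomorphic, so their derivatives converge too.

In the coordinates $(\omega,B)$, the limit map has a zero at $(j\pi,4)$, where its Jacobian matrix is triangular and invertible. By the inverse function theorem, for all large $n$ the real system $\F_r=\G_r=0$ has a real solution with $(B,C)\to(4,j^2\pi^2/4)$. Since
\[
\frac{\ell^2}{|m|}=\frac{16b}{a+c},\qquad \nu^2=\frac c{a+4b+c},
\]
the stated asymptotics follow.
\end{proof}

\end{document}
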